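# WHICH INTEREST RATE CLAIMS CAN BE HEDGED WITHOUT LONGER BONDS

Claude

*Autonomous unpublished manuscript*

Carmona and Tehranchi proved that, in an infinite-factor bond market with Lipschitz price volatility, a Lipschitz claim can be hedged without any bond that outlives its underlying bonds. We extend their theorem to models with Lipschitz forward rate volatility and to discontinuous payouts, under a weaker locality condition that we show to be necessary. We also find the exact regularity required of the payout. A bounded, compactly supported function of finitely many bond prices can be hedged in every nondegenerate local model if and only if it lies in the Besov space $B^0_{1,1}$. Thus digital options can always be hedged in such models, while some continuous payouts cannot. Without nondegeneracy the exact condition is Lipschitz continuity.

**1. Introduction.** When a bond market is driven by infinitely many factors, its volatility operator is compact, and martingale representation does not by itself produce a hedging portfolio. Theorem 5.7 of Carmona and Tehranchi (2004) gives conditions under which a portfolio exists and holds no maturity beyond those underlying the claim. The volatility of the discounted price curve must be globally Lipschitz, the volatility of each bond must not depend on longer bonds, and the discounted payout must be Lipschitz. This paper weakens all three conditions and determines how far the last two can be weakened.

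Some restriction on the claim is unavoidable, by the incompleteness results of Taflin (2005) and of Barski, Jakubowski and Zabczyk (2011). Taflin (2005) recovers replication for special spaces of claims under quantitative assumptions on the volatility operator. De Donno and Pratelli (2005) enlarge the class of integrands instead, but such integrands need not define portfolios of finite value; see Taflin (2011). Alberti and Karbach (2026) also work in a completion, and representability by a portfolio is an additional assumption there. Privault and Teng (2013) compute hedges by the Clark–Ocone formula, and Liu (2026) derives them from a pricing equation under smoothness assumptions. We keep the portfolios of Carmona and Tehranchi throughout.

In Section 2 we recall their theorem. We show that its hypotheses, together with the usual condition for positive prices, force the model to be Gaussian.

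In Section 3 we introduce a larger class, which contains the HJM models with bounded Lipschitz forward rate volatility. Locality is required only of the covariances, and only at one maturity.

Section 4 contains the estimates. For smooth coefficients, irregular payouts can be treated by Malliavin integration by parts, as in Fournié, Lasry, Lebuchoux, Lions and Touzi (1999). That method needs second derivatives of the volatility, which we do not have. We combine the perturbation of the noise due to Bismut (1981) with Gaussian approximations on a dyadic sequence of time scales.

In Section 5 we prove the main result, Theorem 5.1. It contains the theorem of Carmona and Tehranchi. When the underlying bonds have nondegenerate volatility, it also covers payouts of class $B^0_{1,1}$ with polynomial growth, such as digital caplets and digital swaptions. Theorem 5.2 shows that the locality condition is necessary.

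One would like to drop regularity altogether and hedge every bounded measurable function of finitely many bonds. In Section 6 we show that this is impossible. Every bounded payout that is not locally in $B^0_{1,1}$ has no hedge in some nondegenerate model. Every bounded payout that is not locally Lipschitz has no hedge in some model once nondegeneracy is dropped.

**2. Shortcomings of the Lipschitz price models.** Let $W$ be a cylindrical Wiener process on a separable Hilbert space $H$, under a risk-neutral measure $\mathbb Q$, with augmented filtration $\{\mathcal F_t\}$. We identify $H$ with its dual. Time runs over $[0,T]$, and "a.e." refers to $dt\times d\mathbb Q$. We write $\tilde P_t(s)$ for the discounted price of the bond with maturity $s$, kept constant after time $s$. The undiscounted price is $P_t(s)=\tilde P_t(s)/\tilde P_t(t)$.

Fix $v>0$ with $1/v$ integrable on $\mathbb R_+$. Let $F$ be the Hilbert space of absolutely continuous functions with $x(\infty)=0$ and
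$$\|x\|^2=x(0)^2+\int x'(s)^2v(s)\,ds<\infty .$$
The evaluations $\delta_s$ belong to $F^*$ and depend continuously on $s$. Let $\mathcal T_A$ be the closed span of $\{\delta_s:s\in A\}$. Equivalently, it is the annihilator of the functions vanishing on $A$.

Carmona and Tehranchi consider $d\tilde P_t=\sigma(t,\tilde P_t)\,dW_t$, where
$$\|\sigma(t,x)-\sigma(t,y)\|_{\mathcal L_{\rm HS}(H,F)}\le C\|x-y\|,\tag{1}$$
$$\sigma(t,x)^*\delta_s\ \text{ depends on $x$ only through }x|_{[t,s]}.\tag{2}$$
For a European claim whose discounted payout is a Lipschitz function of $\tilde P_T|_{[T,T']}$, they find a hedge valued in $\mathcal T_{[t,T']}$. It is unique if $\ker\sigma(t,\tilde P_t)^*=\mathcal T_{[0,t]}$ a.e. To keep prices positive, their Remark 5.1 proposes the sufficient condition
$$\|\sigma(t,x)^*\delta_s\|\le C|x(s)|.\tag{3}$$

PROPOSITION 2.1. *If (1), (2) and (3) hold on $F$, then $\sigma(t,x)^*\delta_s=x(s)\,\kappa(t,s)$ for $s\ge t$, with $\kappa$ deterministic.*

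PROOF. Fix $t\le s<s'$ and put $S(x,s)=\sigma(t,x)^*\delta_s$. If $k\in F$ vanishes on $[0,s]$, then (1) and (2) give
$$\|S(x+k,s')-S(y+k,s')-S(x,s)+S(y,s)\|\le C\|x-y\|\,\|\delta_{s'}-\delta_s\|.\tag{4}$$
The right side does not depend on $k$ and tends to zero as $s'\downarrow s$.

Suppose $x(s)=y(s)$. By (2) we may take $y=x$ on $[s,\infty)$ without changing $S(y,s)$. Choose $k$ with $k(s')=-x(s')$. The first two terms in (4) then vanish by (3), so $S(x,s)=S(y,s)$. Hence $S(x,s)=\psi(x(s),s)$ for some function $\psi$, and $\psi(0,s)=0$.

Let $e\in F$ equal one on $[0,s+1]$. Then $\psi(a,s')=S(ae,s')$ is jointly continuous for $s'$ near $s$. Taking $x=ae$, $y=0$ and $k(s')=c$ in (4) gives $\psi(a+c,s)=\psi(a,s)+\psi(c,s)$. So $\psi(\cdot,s)$ is linear. □

Under (3), then, the theorem covers only deterministic forward rate volatilities. To treat state-dependent ones we must give up (1).

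**3. A larger class of models.** We allow the Lipschitz condition to hold either for prices or for their logarithms.

ASSUMPTION 3.1. The state $Z$ solves
$$dZ_t=b(t,Z_t)\,dt+\Sigma(t,Z_t)\,dW_t,\qquad Z_0\in F.\tag{5}$$
The map $\Sigma:[0,T]\times F\to\mathcal L_{\rm HS}(H,F)$ is continuous in $t$, Lipschitz in $z$ uniformly in $t$, and satisfies $\Sigma(t,z)^*\delta_s=0$ for $s\le t$. One of the following holds.

(P) The space $F$ is as in Section 2, $b=0$, and $\tilde P_t=Z_t$ is positive.

(L) Maturities range over a finite interval $[0,\bar T]$, and $F=H^1[0,\bar T]$, with the above norm for $v=1$. The map $\Sigma$ is bounded, $b(t,z)(s)=-\frac12\|\Sigma(t,z)^*\delta_s\|^2$, and $\tilde P_t=e^{Z_t}$.

In case (L) the drift is bounded and Lipschitz because $H^1$ is an algebra. Itô's formula for $\exp(p(1+\|Z_t\|^2)^{1/2})$ then gives
$$\mathbb E\{e^{p\|Z_t\|}\mid\mathcal F_s\}\le C_pe^{p\|Z_s\|},\qquad s\le t,\ p>0.\tag{6}$$
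The same holds after a bounded drift is added to (5).

Write $\Sigma_t=\Sigma(t,Z_t)$. In both cases $d\tilde P_t=\sigma_t\,dW_t$, where $\sigma_th=\Sigma_th$ in case (P) and $\sigma_th=\tilde P_t\cdot\Sigma_th$ in case (L).

Fix a maturity $T'>T$. Let $R$ denote restriction to $[0,T']$, and let $E=RF$, with squared norm $x(0)^2+\int_0^{T'}x'^2v$.

DEFINITION 3.2. The model is *local at $T'$* if, for $t\le T$ and $s_1,s_2\le T'$, the covariance $\langle\Sigma(t,z)^*\delta_{s_1},\Sigma(t,z)^*\delta_{s_2}\rangle$ depends on $z$ only through $Rz$.

Condition (2) implies locality at every maturity.

Now fix $T<T_1<\dots<T_n\le T'$. Let $x$ be the price curve of the state $z$, that is, $x=z$ or $x=e^z$. When $x(T)>0$, put
$$\pi(z)=\big(x(T_i)/x(T)\big)_{i\le n},\qquad \theta(t,z)=\pi'(z)\Sigma(t,z).$$
Then $X_t=\pi(Z_t)$ is the vector of forward prices, $\theta$ is its volatility, and $X_T=(P_T(T_1),\dots,P_T(T_n))$.

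DEFINITION 3.3. The model is *nondegenerate* if there is $T_0<T$ such that the function
$$\lambda(z)=\min\{\|\theta(t,z)^*c\|:t\in[T_0,T],\ c\in\mathbb R^n,\ |c|=1\}$$
satisfies $\sup_{t\in[T_0,T]}\mathbb E\{\lambda(Z_t)^{-p}+\tilde P_t(T)^{-p}\}<\infty$ for all $p>0$.

EXAMPLE 3.4. The forward rate is $-Z_t'(u)$. The models of Heath, Jarrow and Morton (1992) with level-dependent volatility have
$$\Sigma(t,z)^*\delta_s=\int_t^{s\vee t}\kappa(u,-z'(u))\,du .$$
If $\kappa$ is $H$-valued, bounded, continuous and uniformly Lipschitz in its second argument, the model is of type (L) and is local at every maturity.

Suppose that $\kappa(u,f)=\varsigma(f)k(u)$, where $\varsigma$ lies between two positive constants and the compact operator $\psi\mapsto\int\psi k$ is injective on $L^2[0,\bar T]$. Then $\ker\sigma_t^*=\mathcal T_{[0,t]}$. Consider the functions $a\sum_ic_i\mathbf 1_{[T,T_i]}$, where $|c|=1$ and $a$ is measurable with the same bounds as $\varsigma$. They form a weakly compact subset of $L^2\setminus\{0\}$, so their images are bounded away from zero. Hence $\lambda(z)\ge C^{-1}\min_i\pi_i(z)$, and the model is nondegenerate by (6).

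For a discounted payout $\tilde\xi\in L^2(\mathcal F_T)$ we write
$$M_t=\mathbb E\{\tilde\xi\mid\mathcal F_t\}=\mathbb E\{\tilde\xi\}+\int_0^t\langle\alpha_s,dW_s\rangle .$$

DEFINITION 3.5. A *hedging strategy* is a predictable process $\varphi_t\in\mathcal T_{[t,\infty)}$ such that $\mathbb E\int_0^T\|\sigma_t^*\varphi_t\|^2dt<\infty$,
$$\tilde\xi=\mathbb E\{\tilde\xi\}+\int_0^T\langle\varphi_t,d\tilde P_t\rangle,\qquad\text{and}\qquad\langle\varphi_t,\tilde P_t\rangle=M_t\ \text{ a.e.}$$

The first identity says that $\sigma_t^*\varphi_t=\alpha_t$ a.e. The second is the self-financing condition. Define
$$K_t=\sup\{\langle\alpha_t,h\rangle:h\in H,\ \|R\Sigma_th\|<1\}\in[0,\infty].$$
The next lemma is a form of the range inclusion criterion of Douglas (1966). Its uniqueness statement is Proposition 3.7 of Carmona and Tehranchi.

LEMMA 3.6. *If $K_t<\infty$ a.e., there is a hedging strategy valued in $\mathcal T_{[t,T']}$. Moreover, $\alpha_t=\Sigma_t^*\mu_t$ for a predictable $\mu_t\in F^*$ with $\|\mu_t\|\le K_t$. If $\ker\sigma_t^*=\mathcal T_{[0,t]}$ a.e., a claim has at most one hedging strategy.*

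PROOF. Put $A=R\Sigma_t$. The functional $Ah\mapsto\langle\alpha_t,h\rangle$ is represented by an element $m_t$ of the closure of the range of $A$, and $\|m_t\|=K_t$. This element is predictable, since $m_t=\lim_{\varepsilon\downarrow0}(AA^*+\varepsilon)^{-1}A\alpha_t$. It vanishes on $[0,t]$. Therefore
$$\langle\mu_t,x\rangle=\int_t^{T'}m_t'x'v$$
defines an element of $\mathcal T_{[t,T']}$ with $\Sigma_t^*\mu_t=\alpha_t$.

Let $\phi_t=\mu_t$ in case (P), and $\langle\phi_t,x\rangle=\langle\mu_t,x/\tilde P_t\rangle$ in case (L). Since $\sigma_t^*\delta_t=0$, the required strategy is
$$\varphi_t=\phi_t+\tilde P_t(t)^{-1}\big(M_t-\langle\phi_t,\tilde P_t\rangle\big)\delta_t .$$
Under the kernel condition, the difference of two strategies lies in $\mathcal T_{[0,t]}\cap\mathcal T_{[t,\infty)}=\mathbb R\delta_t$. It has value zero, so it vanishes. □

LEMMA 3.7. *Suppose the model is local at $T'$. On an extension of the probability space, $RZ$ solves an equation of the form (5) in $E$, with coefficients of the same type and a new Wiener process $\hat W$. If $\tilde\xi$ is a function of $RZ_T$ and $\hat K$ is computed in this equation, then $K\le\hat K$ a.e.*

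PROOF. Let $I:E\to F$ be a bounded linear extension operator. Put $\hat\Sigma(t,z)=R\Sigma(t,Iz)$ and $\hat b(t,z)=Rb(t,Iz)$. By locality $Rb(t,z)=\hat b(t,Rz)$, and the operators $A=R\Sigma_t$ and $B=\hat\Sigma(t,RZ_t)$ satisfy $AA^*=BB^*$.

By polar decomposition, the strong limit $O_t=\lim_{\varepsilon\downarrow0}B^*(BB^*+\varepsilon)^{-1}A$ exists, $BO_t=A$, and $O_tO_t^*$ is the projection onto $(\ker B)^\perp$. Take an independent cylindrical Wiener process $W'$ and set
$$d\hat W_t=O_t\,dW_t+(1-O_tO_t^*)\,dW_t'.$$
This is a cylindrical Wiener process by Lévy's theorem, and $B\,d\hat W=A\,dW$. The first assertion follows.

If $\hat\alpha$ is the integrand of $\tilde\xi$ with respect to $\hat W$, then $\alpha_t=O_t^*\hat\alpha_t$. Thus $\langle\alpha_t,h\rangle=\langle\hat\alpha_t,O_th\rangle$ and $Ah=BO_th$, which gives $K_t\le\hat K_t$. □

Under locality $\lambda(z)$ depends only on $Rz$, so this reduction preserves nondegeneracy.

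**4. Perturbation of the noise and Gaussian approximation.** In this section the state space is $E$ and $R$ is the identity.

Let $\varrho$ be a positive integrable function on $[0,T)$. Call an $H$-valued process $\eta$ *admissible* if it is bounded, predictable and satisfies $\|\Sigma_t\eta_t\|\le\varrho(t)$. For every predictable set $\mathcal A$,
$$\mathbb E\int_0^T\mathbf 1_{\mathcal A}\,\varrho K\,dt=\sup\Big\{\mathbb E\int_0^T\langle\alpha_t,\eta_t\rangle dt:\ \eta\text{ admissible},\ \eta=0\text{ off }\mathcal A\Big\}.\tag{7}$$
To see this, take a dense sequence in $H$ that starts with $0$. On $\mathcal A$ let $\eta_t$ be the best permitted choice among its first $N$ terms, and use monotone convergence.

For $0<\varepsilon\le1/\|\eta\|_\infty$, let $Z^\varepsilon$ solve (5) with $dW$ replaced by $dW+\varepsilon\eta\,dt$. Put $J=(Z^\varepsilon-Z)/\varepsilon$. Constants below do not depend on $\eta$ or $\varepsilon$.

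LEMMA 4.1. *For $p\ge2$ and $s<t$,*
$$\mathbb E\{\|J_t-J_s\|^p\mid\mathcal F_s\}^{1/p}\le C_p\Big(\|J_s\|\sqrt{t-s}+\int_s^t\varrho\Big).\tag{8}$$
*For Borel $f$ we have $\|f(Z_T^\varepsilon)\|_{L^p}\le C\|f(Z_T)\|_{L^{2p}}$. If $f(Z^\varepsilon_T)\to f(Z_T)=\tilde\xi$ in $L^2$, then*
$$\mathbb E\int_0^T\langle\alpha_t,\eta_t\rangle dt=\lim_{\varepsilon\downarrow0}\varepsilon^{-1}\mathbb E\{f(Z_T^\varepsilon)-f(Z_T)\}.\tag{9}$$

PROOF. We have $dJ_t=(\Sigma_t\eta_t+b^J_t)dt+\Sigma^J_t\,dW_t$ with $\|b_t^J\|+\|\Sigma_t^J\|_{\rm HS}\le C\|J_t\|$. The inequalities of Burkholder and Gronwall give (8).

Let $\mathcal E$ be the terminal value of the stochastic exponential of $-\varepsilon\int\langle\eta,dW\rangle$. By Girsanov's theorem, $Z^\varepsilon$ has under $\mathcal E\cdot\mathbb Q$ the law of $Z$. The moment bound follows from the Cauchy–Schwarz inequality and $\mathbb E\{1/\mathcal E\}\le e^T$. Finally, the quotient in (9) equals $\mathbb E\{f(Z_T^\varepsilon)(1-\mathcal E)/\varepsilon\}$, and $(1-\mathcal E)/\varepsilon\to\int_0^T\langle\eta,dW\rangle$ in $L^2$. □

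Let $g=\sum_{j\ge0}g^{[j]}$ be a Littlewood–Paley decomposition on $\mathbb R^n$. The space $B^0_{1,1}\subset L^1$ has norm $\|g\|_B=\sum_j\|g^{[j]}\|_1$. We use the following standard facts; see Triebel (1983, 1992).

- We have $\|\nabla g^{[j]}\|_1\le C2^j\|g^{[j]}\|_1$. For $j\ge1$ we can write $g^{[j]}=\operatorname{div}G_j$ with $\|G_j\|_1\le C2^{-j}\|g^{[j]}\|_1$.
- The space $C_c^\infty$ is dense in $B^0_{1,1}\cap L^2$.
- For compactly supported functions, membership is preserved by smooth changes of variables.
- A function $g\in L^1$ belongs to $B^0_{1,1}$ if and only if
$$\int_0^1\|\Delta e^{\tau\Delta}g\|_1\,d\tau<\infty.\tag{10}$$

For the rest of this section the model is nondegenerate and $\varrho(t)=(T-t)^{-1/2}$. On the set where $x(T)>0$ and $\lambda(z)>0$, define
$$V(z)=1+\|z\|+z(T)^{-1}+\lambda(z)^{-1}\ \text{ in case (P)},\qquad V(z)=e^{\|z\|}+\lambda(z)^{-1}\ \text{ in case (L)}.$$
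Call a map $\Psi$ on this set *tame* if, for some $C$ and $m$,
$$|\Psi(z)|\le CV(z)^m,\qquad|\Psi(z)-\Psi(y)|\le C(V(z)V(y))^m\|z-y\|.$$
Sums and products of tame maps are tame. The price curve, $\pi$ and $\pi'$ are tame, and so is $\theta(t,\cdot)$, uniformly in $t$. Consequently $\lambda$, $1/\lambda$ and $V$ are tame. The formula for $\pi$ also gives
$$|\pi(y)-\pi(z)-\pi'(z)(y-z)|\le C(V(z)V(y))^m\|y-z\|^2.\tag{11}$$
Tame functions of a pair $(z,w)$ with $w\in E$ are defined in the same way, using the weight $V(z)+\|w\|$. The variables $U_t=V(Z_t)+\|J_t\|$ have moments of every order, uniformly on $[T_0,T]$.

PROPOSITION 4.2. *For every $m$ and every Borel $\psi\ge0$,*
$$\mathbb E\{U_T^m\psi(X_T)\}\le C_m\|\psi\|_1.\tag{12}$$
*For every tame $\mathbb R^n$-valued $\Psi$ and every $g\in C_c^\infty(\mathbb R^n)$,*
$$|\mathbb E\{\Psi(Z_T,J_T)\cdot\nabla g(X_T)\}|\le C_\Psi\|g\|_B.\tag{13}$$

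The idea of freezing the coefficients just before the terminal time is that of Fournier and Printems (2010). Its use with Besov spaces and interpolation was developed by Debussche and Romito (2014), Bally and Caramellino (2017) and Romito (2018). Here we compare consecutive frozen approximations in the supremum norm, so that nothing is lost in the exponent.

PROOF. *Step 1: notation.* Let $r_k=2^{-k}$ and $t_k=T-r_k^2$ for $k\ge k_0$, where $k_0\ge0$ and $t_{k_0}\ge T_0$. A subscript $k$ on $Z,J,X,U$ means evaluation at $t_k$. Put
$$\Xi_k=1+\frac{\|Z_{k+1}-Z_k\|+\|J_{k+1}-J_k\|}{r_k}+\frac1{r_k^2}\Big\|Z_{k+1}-Z_k-\int_{t_k}^{t_{k+1}}\Sigma(s,Z_k)\,dW_s\Big\|.$$
Since $\int_{t_k}^{t_{k+1}}\varrho=r_k$, the bound (8) and the Lipschitz property of the coefficients give
$$\mathbb E\{\Xi_k^p\mid\mathcal F_{t_k}\}\le C_pU_k^p.\tag{14}$$
Hence $\Lambda_k=U_kU_{k+1}\Xi_k$ has moments of every order, uniformly in $k$.

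Let $\gamma_k$ be the Gaussian density with mean $X_k$ and covariance $A_k=\int_{t_k}^T\theta\theta^*(s,Z_k)\,ds$. Define
$$\rho_k(y)=r_k^{-n}(1+|y|/r_k)^{-n-1},\qquad S_k(m)=\sup_y\mathbb E\{\Lambda_k^m\rho_k(y-X_k)\}.$$
For tame $\Psi$, scalar or vector, put $N_k=\Psi(Z_k,J_k)$ and $q_k(y)=\mathbb E\{N_k\gamma_k(y)\}$.

*Step 2: consecutive approximations.* We claim that, for some $m$ depending on $\Psi$ and for $i=0,1,2$,
$$\|\nabla^iq_k\|_\infty\le Cr_k^{-i}S_k(m),\qquad\|\nabla^i(q_{k+1}-q_k)\|_\infty\le Cr_k^{1-i}S_k(m).\tag{15}$$
Let $\bar\gamma_k$ be the Gaussian density with mean and covariance
$$\bar X=X_k+\int_{t_k}^{t_{k+1}}\theta(s,Z_k)\,dW_s,\qquad\bar A=\int_{t_{k+1}}^T\theta\theta^*(s,Z_k)\,ds.$$
Convolution of Gaussian laws gives $\mathbb E\{\bar\gamma_k(y)\mid\mathcal F_{t_k}\}=\gamma_k(y)$. Therefore
$$q_{k+1}-q_k=\mathbb E\{(N_{k+1}-N_k)\gamma_{k+1}+N_k(\gamma_{k+1}-\bar\gamma_k)\}.$$
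By tameness and (11), there is $D=C\Lambda_k^m$ such that $|N_k|\le D$ and
$$|N_{k+1}-N_k|+|X_{k+1}-X_k|\le Dr_k,\qquad|X_{k+1}-\bar X|\le Dr_k^2,\qquad|A_{k+1}-\bar A|\le Dr_k^3 .$$
We may also assume that the eigenvalues of $A_k$, $A_{k+1}$ and $\bar A$ lie in $[r_k^2/D,Dr_k^2]$.

Consider any Gaussian density $\gamma$ whose covariance has eigenvalues in this interval and whose mean is within $2Dr_k$ of $X_k$. For $i\le4$ it satisfies
$$|\nabla^i\gamma(y)|\le CD^{m'}r_k^{-i}\rho_k(y-X_k),$$
with $m'$ depending only on $n$. Its derivatives in the mean and in the covariance are $-\nabla\gamma$ and $\frac12\nabla^2\gamma$. Interpolating the parameters linearly, we obtain
$$|\nabla^i(\gamma_{k+1}-\bar\gamma_k)(y)|\le CD^{m'+1}r_k^{1-i}\rho_k(y-X_k),\qquad i\le2 .$$
This proves (15).

*Step 3: $\sup_kS_k(m)<\infty$ for every $m$.* By tameness $|U_{k+1}-U_k|\le C\Lambda_k^{m'}r_k$. So the event $\{U_{k+1}>2U_k\}$ has probability $O(r_k^p)$ for every $p$, and its contribution to $S_k(m)$ is bounded. By (14), its complement contributes at most $C\sup_y\mathbb E\{U_k^{3m}\rho_k(y-X_k)\}$.

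By Chebyshev's inequality, $\gamma_k$ gives mass at least $\frac12$ to a ball about $X_k$ of radius $CU_k^{m'}r_k$. It follows that
$$\rho_k(y-X_k)\le CU_k^{(n+1)m'}(\rho_k*\gamma_k)(y).$$
The integral of $\rho_k$ does not depend on $k$. Hence, for some $m''$,
$$S_k(m)\le C+C\sup_y\mathbb E\{U_k^{m''}\gamma_k(y)\}.$$
Apply (15) with $i=0$ and $N_k=U_k^{m''}$. We find that for each $m$ there is $\bar m$ with
$$S_k(m)\le C+C\sum_{k_0\le j<k}r_jS_j(\bar m).$$
Trivially $S_k(m)=O(r_k^{-n})$ for all $m$. If $S_k(m)=O(r_k^{-a})$ for all $m$, with $a\ge\frac12$, the last inequality improves this to $O(r_k^{-a+1/2})$ for all $m$. After $2n$ repetitions the exponent is zero.

*Step 4: conclusion.* For bounded continuous $\psi$ we have $\int\psi q_k\to\mathbb E\{\Psi(Z_T,J_T)\psi(X_T)\}$. Indeed, $N_k\to\Psi(Z_T,J_T)$ in $L^1$, while $X_k\to X_T$ and $A_k\to0$ in probability. By (15) and Step 3 the $q_k$ are uniformly bounded. This gives (12) for continuous compactly supported $\psi$, and hence for Borel $\psi$.

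Now put $d_k=q_{k+1}-q_k$. The case $i=0$ of (15) gives
$$\Big|\int\nabla g^{[j]}\cdot d_k\Big|\le C2^{j-k}\|g^{[j]}\|_1.$$
For $j\ge1$, two integrations by parts and the case $i=2$ give
$$\Big|\int\nabla g^{[j]}\cdot d_k\Big|=\Big|\int G_j\cdot\nabla\operatorname{div}d_k\Big|\le C2^{k-j}\|g^{[j]}\|_1.$$
Also $|\int\nabla g\cdot q_{k_0}|\le C\|g\|_1$. Use the first bound for $k\ge j$ and the second for $k<j$, and sum. This proves (13). □

**5. Hedging strategies for irregular claims.** We can now prove the main result.

THEOREM 5.1. *Let the model satisfy Assumption 3.1 and be local at $T'$, and let $\ell:E\to\mathbb R$ be Lipschitz.*

(i) *The claim $\tilde\xi=\ell(R\tilde P_T)$ has a hedging strategy with $\varphi_t\in\mathcal T_{[t,T']}$ a.e. We have $K_t\le C$ in case (P) and $K_t\le Ce^{C\|RZ_t\|}$ in case (L).*

(ii) *Suppose the model is nondegenerate. Let $g(y)=(1+|y|^2)^Ng_0(y)$, where $N\ge0$ is an integer and $g_0\in B^0_{1,1}\cap L^2(\mathbb R^n)$. Then*
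$$\tilde\xi=\ell(R\tilde P_T)\,g(P_T(T_1),\dots,P_T(T_n))$$
*is square integrable and has a hedging strategy with $\varphi_t\in\mathcal T_{[t,T']}$ a.e. With $C$ independent of $g_0$,*
$$\mathbb E\int_0^T\frac{K_t}{\sqrt{T-t}}\,dt\le C\|g_0\|_B.\tag{16}$$

*In both parts the strategy is unique if $\ker\sigma_t^*=\mathcal T_{[0,t]}$ a.e.*

PROOF. By Lemmas 3.6 and 3.7 it suffices to prove the bounds on $K$ when the state space is $E$. Let $f(z)$ be the value of $\ell$ at the price curve of $z$.

(i) We have $|f(z)-f(y)|\le Cw(z)w(y)\|z-y\|$, where $w=1$ in case (P) and $w(z)=e^{c\|z\|}$ in case (L). Take $\varrho=1$ and $\mathcal A=(s,s']\times A$ with $A\in\mathcal F_s$. If $\eta$ vanishes off $\mathcal A$, then $J$ vanishes up to time $s$ and off $A$. From (6)–(9) and the conditional Cauchy–Schwarz inequality,
$$\mathbb E\Big\{\mathbf 1_A\int_s^{s'}K_t\,dt\Big\}\le C(s'-s)\,\mathbb E\{\mathbf 1_Aw(Z_s)^2\}.$$
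Subdividing $(s,s']$ and passing to the limit, we may replace the right side by $C\,\mathbb E\{\mathbf 1_A\int_s^{s'}w(Z_t)^2dt\}$. The monotone class theorem extends this inequality to all predictable sets. Hence $K_t\le Cw(Z_t)^2$ a.e.

(ii) Put $L=(1+|\pi|^2)^Nf$. This function is tame, and $\tilde\xi=L(Z_T)g_0(X_T)$. By (12),
$$\|\tilde\xi\|_{L^2}\le C\|g_0\|_2.\tag{17}$$
Suppose first that $g_0\in C_c^\infty$, and let $\eta$ be admissible for $\varrho(t)=(T-t)^{-1/2}$. By Lemma 4.1, all moments of $V(Z_T^\varepsilon)$ are bounded. By (11), the quotient in (9) equals
$$\mathbb E\Big\{\frac{L(Z^\varepsilon_T)-L(Z_T)}\varepsilon\,g_0(X_T)\Big\}+\mathbb E\{L(Z_T)\,\pi'(Z_T)J_T\cdot\nabla g_0(X_T)\}+O(\varepsilon).$$
Since $V$ is tame, $V(Z_T^\varepsilon)-V(Z_T)=O(\varepsilon)$ in every $L^p$. So the first term is at most $C\,\mathbb E\{U_T^m|g_0(X_T)|\}+O(\varepsilon)$ in absolute value, and (12) bounds this by $C\|g_0\|_1+O(\varepsilon)$. The second term is at most $C\|g_0\|_B$ by (13). Letting $\varepsilon\to0$ and using (7), we obtain (16).

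In general, approximate $g_0$ in $B^0_{1,1}\cap L^2$ by $C_c^\infty$ functions. By (17), the corresponding integrands $\alpha^{(l)}$ converge to $\alpha$ in $L^2$, hence a.e. along a subsequence. Along it $K\le\liminf K^{(l)}$, and Fatou's lemma gives (16). □

REMARK 5.1. Part (i) in case (P) contains Theorem 5.7 of Carmona and Tehranchi. In part (ii), the choice $\ell(x)=x(T)$ gives the claim that pays $g(P_T(T_1),\dots,P_T(T_n))$ at time $T$. Integrable functions of bounded variation lie in $B^0_{1,1}$, so $g$ may be the indicator of a half-space. This covers digital caplets and digital swaptions. Hölder continuous payouts are covered as well.

The locality condition cannot be weakened.

THEOREM 5.2. *Consider a model of type (L) with $\ker\Sigma(t,z)^*=\mathcal T_{[0,t]}$ for all $(t,z)$. The following are equivalent.*

(a) *The model is local at $T'$.*

(b) *From every starting point $(t,z)$, every claim $g(P_\tau(s_1),P_\tau(s_2))$ with expiry $\tau\in(t,T]$, maturities $\tau<s_1<s_2\le T'$ and $g\in C_c^\infty((0,\infty)^2)$ has a hedging strategy valued in $\mathcal T_{[0,T']}$.*

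PROOF. The discounted payouts in (b) are Lipschitz functions of the price curve, so (a) implies (b) by Theorem 5.1(i).

Assume (b). Write the discounted payout as $f(Z_\tau)$, and let $u(t,z)$ be its expectation when $Z_t=z$. The function $u(t,\cdot)$ satisfies a Lipschitz bound of the same form as $f$, uniformly in $t$. By the Markov property, $u$ is continuous in $t$. Let $y\in F$ vanish on $[0,T']$. We first show that $u(t,z+y)=u(t,z)$.

Every model of type (L) is local at $\bar T$. Theorem 5.1(i) and Lemma 3.6 therefore give
$$du(s,Z_s)=\langle\mu_s,\Sigma_s\,dW_s\rangle,\qquad\|\mu_s\|\le Ce^{C\|Z_s\|}.$$
By (b), the same identity holds with some $\mu_s'\in\mathcal T_{[0,T']}$ in place of $\mu_s$. The kernel condition then gives $\mu_s\in\mathcal T_{[0,T']}$, so $\langle\mu_s,y\rangle=0$.

Fix $h\in H$ and $r$ with $|r|\,\|h\|\le1$. Pass to the equivalent measure under which $W$ has drift $rh/\varepsilon$ on $[t,t+\varepsilon]$, and write $\mathbb E'$ for its expectation. The exponential moments of $\|Z_s\|$ remain bounded uniformly in $\varepsilon$, and
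$$\mathbb E'\{u(t+\varepsilon,Z_{t+\varepsilon})\}-u(t,z)=\frac r\varepsilon\,\mathbb E'\int_t^{t+\varepsilon}\langle\mu_s,\Sigma_sh-y\rangle\,ds .$$
In every $L^p$ of the new measure, $Z_s-z=O(|r|+\sqrt\varepsilon)$ on this interval. Hence, as $\varepsilon\to0$,
$$\Sigma_s=\Sigma(t,z)+O(|r|)+o(1),\qquad Z_{t+\varepsilon}=z+r\Sigma(t,z)h+O(r^2)+o(1).$$
Letting $\varepsilon\to0$ and using the Lipschitz bound on $u$, we get, for small $r$,
$$|u(t,z+ry)-u(t,z)|\le C_z|r|\,\|\Sigma(t,z)h-y\|+C_{z,h}r^2 .$$
By the kernel condition, $y$ lies in the closure of the range of $\Sigma(t,z)$. So the derivative of $u(t,\cdot)$ in the direction $y$ is zero at every $z$, and $u(t,z+y)=u(t,z)$.

Finally, let $\tau\downarrow t$, and put $\chi_i=e^{z(s_i)-z(t)}$. For $s\in[t,\tau]$ we have $\|\Sigma_s^*\delta_\tau\|\le C\sqrt{\tau-t}$. Itô's formula therefore gives
$$\frac{u(t,z)-f(z)}{\tau-t}\to\frac{e^{z(t)}}2\sum_{i,k=1}^2\partial_i\partial_kg(\chi)\,\chi_i\chi_k\,\langle\Sigma(t,z)^*\delta_{s_i},\Sigma(t,z)^*\delta_{s_k}\rangle .$$
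The left side is the same at $z$ and $z+y$, and the Hessian of $g$ at $\chi$ is arbitrary. This proves locality for $t<T$, and the case $t=T$ follows by continuity. □

**6. Claims that cannot be hedged.** In this section $g$ is a Borel function on $(0,\infty)^n$ with $|g|\le1$, and the claim pays $g(P_T(T_1),\dots,P_T(T_n))$ at time $T$. We construct models of type (L), for any $\bar T\ge T_n$.

Write $(\cdot,\cdot)$ for the inner product of $F$. Fix $S\in(T,T_1)$ and smooth functions $e_1,\dots,e_n$ that vanish on $[0,S]$ and satisfy $e_k(T_l)=\mathbf 1_{\{k=l\}}$. We specify a model by listing independent scalar Brownian motions, which correspond to an orthonormal basis of $H$, together with their *loadings* $\Sigma_th\in F$.

Both constructions use the same obstruction. Suppose that Brownian motions $\beta^j$ have loadings of norm at most $C\varepsilon_j$, and let $\alpha^j$ be the integrand of $\tilde\xi$ with respect to $\beta^j$. If a hedging strategy exists, then $\sup_j|\alpha_t^j|/\varepsilon_j<\infty$ a.e. So there is no hedging strategy if, for some $s>0$,
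$$|\alpha^j|/\varepsilon_j\to\infty\quad\text{in measure on }[0,s]\times\Omega.\tag{18}$$

THEOREM 6.1. *Suppose that $\chi g\notin B^0_{1,1}$ for some $\chi\in C_c^\infty((0,\infty)^n)$. Then there is a nondegenerate model of type (L), satisfying (2) and $\ker\Sigma(t,z)^*=\mathcal T_{[0,t]}$ for all $(t,z)$, in which the claim has no hedging strategy, whatever maturities are allowed.*

PROOF. *Step 1: the Black–Scholes gamma is not integrable.* Let $g_*$ and $\chi_*$ be $g$ and $\chi$ in logarithmic coordinates, and let $\mathbf 1=(1,\dots,1)$. Put
$$u(t,y)=\big(e^{(T-t)\Delta/2}g_*\big)\big(y-\tfrac12(T-t)\mathbf 1\big),\qquad\Gamma=\Delta u-\mathbf 1\cdot\nabla u .$$
Then $\partial_tu+\frac12\Gamma=0$, $|\nabla u|\le C(T-t)^{-1/2}$ and $|\Gamma|\le C(T-t)^{-1}$. If $k_\tau$ is the kernel of $e^{\tau\Delta}$, then
$$\|\Delta e^{\tau\Delta}(\chi_*g_*)-\chi_*\Delta e^{\tau\Delta}g_*\|_1\le\|\nabla\chi_*\|_1\int|y|\,|\Delta k_\tau(y)|\,dy\le C\tau^{-1/2}.$$
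Since (10) fails for $\chi_*g_*$, there is a ball $\mathcal B$ with
$$\int_s^T\!\int_{\mathcal B}|\Gamma(t,y)|\,dy\,dt=\infty\qquad\text{for every }s<T.\tag{19}$$

*Step 2: the forward prices.* Take independent Brownian motions $B$ and $\bar\beta^j$ in $\mathbb R^n$ and $\beta^j$ in $\mathbb R$, for $j\ge1$. We shall choose times $T/2=s_1<s_2<\cdots$ increasing to $T$, numbers $\kappa_j,\varepsilon_j\in(0,2^{-j}]$, and functions $c_j\in C_c^\infty((s_j,s_{j+1})\times\mathbb R^n)$ with $|c_j|\le1$. Given these, define recursively
$$\zeta_j(t)=\varepsilon_j\sin(\beta_t^j)\,c_j(t,Y_t^{j-1}+\kappa_j\bar\beta_t^j),$$
$$dY^j=\Big(1+\sum_{l\le j}\zeta_l\Big)dB-\frac12\Big(1+\sum_{l\le j}\zeta_l\Big)^2\mathbf 1\,dt,\qquad Y^j_0=0.$$
The sum is empty for $j=0$. Let $Y$ be defined in the same way from $\zeta=\sum_j\zeta_j$. Then $|\zeta|\le\frac12$, and $Y=Y^j$ up to time $s_{j+1}$.

Suppose the first $j-1$ stages are chosen. After time $s_j$, the process $Y^{j-1}$ is a Brownian motion with constant drift. For times near $T$ its conditional density is bounded below on $\mathcal B$. By (19),
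$$\mathbb E\Big\{\int_{s_j}^T|\Gamma(s,Y_s^{j-1})|\,ds\Bigm|\mathcal F_{s_j}\Big\}=\infty\quad\text{a.s.}$$
Put $\Gamma_j(s)=c_j(s,Y_s^{j-1}+\kappa_j\bar\beta_s^j)\,\Gamma(s,Y_s^{j-1})$. We can arrange that
$$\nu_j(t):=\mathbb E\Big\{\int_{s_j}^{s_{j+1}}e^{-s/2}\,\Gamma_j(s)\,ds\Bigm|\mathcal F_t\Big\}\ge j\tag{20}$$
outside a subset of $[0,s_1]\times\Omega$ of measure at most $1/j$. First choose $s_{j+1}\ge(s_j+T)/2$, by monotone convergence, so that (20) holds with $|\Gamma(s,Y^{j-1}_s)|$ in place of $\Gamma_j(s)$ and $j+1$ in place of $j$, outside measure $1/(2j)$. Then let $c_j$ approximate $\operatorname{sign}\Gamma$, and finally take $\kappa_j$ small. Both approximations converge in $L^1$, because $\Gamma$ is bounded up to time $s_{j+1}$.

Next put
$$Q_j=\int_{s_j}^{s_{j+1}}\big(\zeta_j+\tfrac12\zeta_j^2\big)\Gamma(s,Y_s^j)\,ds,\qquad A_j=\int_{s_j}^{s_{j+1}}\sin(\beta^j_s)\,\Gamma_j(s)\,ds .$$
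We have $|Q_j|\le C_j\varepsilon_j$, where $C_j\ge1$ depends only on $s_{j+1}$. Also $Q_j/\varepsilon_j\to A_j$ in $L^2$ as $\varepsilon_j\to0$. With $\varepsilon_0=1$, choose $\varepsilon_j$ so small that
$$C_j\varepsilon_j\le2^{-j}\varepsilon_{j-1},\qquad\|Q_j/\varepsilon_j-A_j\|_{L^2}\le1,\qquad\varepsilon_j\operatorname{Lip}(c_j)\sum_{k=1}^n\|a_{j,k}\|\le1.\tag{21}$$
The vectors $a_{j,k}$ are defined in the next step and do not depend on these choices.

*Step 3: the bond market.* Choose disjoint open intervals $I_{j,k}\subset(T,S)$, for $j\ge1$ and $0\le k\le n$, such that those of index $j$ lie to the left of those of index $j+1$. Let $a_{j,0}\in C_c^\infty(I_{j,0})$ have norm one. For $k\ge1$ choose a nonzero $p_{j,k}\in C_c^\infty(I_{j,k})$ with $\|p_{j,k}\|\le2^{-j}$. The functions $p_{j,k}$ and $p_{j,k}^2$ are linearly independent, so their span contains a vector $a_{j,k}$ with
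$$(a_{j,k},p_{j,k})=(a_{j,k},p_{j,k}^2)=1.\tag{22}$$
The $a_{j,k}$ are mutually orthogonal and have norm at least one. They belong to the space $\mathcal N$ of functions vanishing on $[0,T]\cup\{T_1,\dots,T_n\}$.

Put $e_{j,k}=e_k+\sum_{l>j}p_{l,k}$, and assign loadings as follows.

- The component $B^k$ has loading $e_{0,k}+\sum_{j\ge1}\zeta_j(t)e_{j,k}$.
- The motion $\beta^j$ has loading $\varepsilon_ja_{j,0}$, and $\bar\beta^{j,k}$ has loading $\kappa_ja_{j,k}/\|a_{j,k}\|^2$.
- Complete the $a_{j,k}$ to an orthogonal basis of $\mathcal N$ by vectors with square-summable norms. Each new vector is the loading of a new Brownian motion.
- Take an orthogonal basis, with square-summable norms, of the functions that vanish at $0$ and are constant on $[T,\bar T]$. Each of its vectors $y$ gives a new Brownian motion with loading $y(\cdot\vee t)-y(t)$.

Let $Z$ start from zero, with these loadings and the drift prescribed in (L). Then $\log X=Y$. The process $\tilde P_t(T)$ is driven only by the last group of Brownian motions.

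For $k\ge1$, the only random loading that does not vanish on $I_{j,k}$ is that of $B^k$, and there it equals $(1+\sum_{l<j}\zeta_l)p_{j,k}$. All random loadings vanish on $I_{j,0}$. By (22),
$$(Z_t,a_{j,k})=Y_t^{j-1,k}+\kappa_j\bar\beta_t^{j,k}+d_{j,k}(t),\qquad(Z_t,a_{j,0})=\varepsilon_j\beta_t^j+d_{j,0}(t),$$
where the $d_{j,k}$ are deterministic and continuous. These identities express $\zeta_j(t)$ as a function of $(t,Z_t)$. By (21), that function is Lipschitz in $z$ with constant at most $2$.

At most one $\zeta_j$ is nonzero at any time, $|\zeta_j|\le2^{-j}$, and the $e_{j,k}$ are bounded in $F$. So we have defined a volatility $\Sigma(t,z)$ satisfying Assumption 3.1(L). Condition (2) holds because $\zeta_j$ depends only on $z$ in $\bigcup_kI_{j,k}$, while the $e_{j,k}$ are supported to the right of that set. The model is nondegenerate because $\lambda\ge\frac12\min_i\pi_i$.

The loading of $B^k$ lies in $(1+\zeta)e_k+\mathcal N$. Thus the first three groups of loadings span a dense subspace of the functions vanishing on $[0,T]$. Together with the last group, they span a dense subspace of the functions vanishing on $[0,t]$. This is the kernel condition.

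*Step 4: there is no hedge.* We have
$$\mathbb E\{g_*(Y_T)\mid\mathcal F_{s_1}\}=u(s_1,Y_{s_1})+\sum_{l\ge1}\mathbb E\{Q_l\mid\mathcal F_{s_1}\}.$$
To verify this, keep $Y$ fixed and regard both sides as linear functions of the payout. For bounded continuous payouts it is Itô's formula for $u(t,Y_t)$. Both sides are stable under bounded pointwise convergence because $\sum C_l\varepsilon_l<\infty$. So the identity holds for bounded Borel payouts.

Let $\bar\alpha^j$ be the integrand of $g_*(Y_T)$ with respect to $\beta^j$ on $[0,s_1]$. The variables $Y_{s_1},Q_1,\dots,Q_{j-1}$ and the process $\Gamma_j$ are functions of the other Brownian motions. In particular, the integrand of $A_j$ with respect to $\beta^j$ on $[0,s_1]$ is $e^{t/2}\cos(\beta_t^j)\nu_j(t)$. By (21), $\sum_{l>j}|Q_l|\le\varepsilon_j$. Itô's isometry and (21) now give
$$\big\|\bar\alpha^j/\varepsilon_j-e^{t/2}\cos(\beta^j_t)\nu_j(t)\big\|_{L^2([0,s_1]\times\Omega)}\le2 .$$
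The processes $\cos\beta^j$ have a common law and are nonzero a.e. By (20), $|\bar\alpha^j|/\varepsilon_j\to\infty$ in measure.

Finally, $\tilde\xi=\tilde P_T(T)g_*(Y_T)$, and the two factors are driven by disjoint groups of Brownian motions. Hence $\alpha_t^j=\tilde P_t(T)\bar\alpha_t^j$, and (18) holds. □

REMARK 6.1. The theorem applies to some continuous payouts. By Banach's theorem on lacunary coefficients [Zygmund (1959), Chapter XII], there is a continuous $2\pi$-periodic function $\psi$ with $\hat\psi(2^j)=1/j$ for $j\ge1$. Then
$$\int_0^1\|\Delta e^{\tau\Delta}\psi\|_{L^1[0,2\pi]}\,d\tau\ge c\sum_j\frac1j=\infty.$$
By the estimate in Step 1, $\psi$ is not locally in $B^0_{1,1}$.

The last theorem shows that without nondegeneracy one cannot go beyond Lipschitz payouts. Unlike Theorem 6.1, it does not assert the kernel condition.

THEOREM 6.2. *If $g$ is not locally Lipschitz, there is a model of type (L) satisfying (2) in which the claim has no hedging strategy.*

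PROOF. Suppose $g$ is not Lipschitz on any neighborhood of $y_0$. For small $r$ and $\tau$ put
$$\omega(r,\tau)=\sup\{|g(y_0+w+d)-g(y_0+w)|:|w|\le r,\ |d|\le\tau\}.$$
Then $\limsup_{\tau\to0}\omega(r,\tau)/\tau=\infty$ for every small $r>0$.

Take independent Brownian motions $\beta^j$, $j\ge0$. For $j\ge1$ let $E_j=\{\beta^0_T\in(j,j+1),\ \beta^j_T>0\}$. The integrand of $\mathbf 1_{E_j}$ with respect to $\beta^j$ is strictly positive. So it exceeds some constant $\kappa_j>0$ outside a set of measure $1/j$.

Choose smooth functions $\psi_j,\vartheta_j$ with values in $[0,1]$ and bounded derivatives, with $\psi_j$ supported in $(j,j+1)$. We require that
$$\psi_j(\beta^0_T)=\mathbf 1_{(j,j+1)}(\beta^0_T),\qquad\vartheta_j(\beta_T^j)=\mathbf 1_{(0,\infty)}(\beta^j_T)$$
outside an event of probability at most $(\kappa_j/j)^2$. Let $C_j=(1+\|\psi_j\|_{C^2})(1+\|\vartheta_j\|_{C^2})$. Choose first $r_j$ and then $\tau_j$, both below a quarter of the smallest coordinate of $y_0$, so that
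$$C_jr_j\le2^{-j},\qquad\varepsilon_j:=2^jC_j\tau_j\le2^{-j},\qquad\kappa_j\,\omega(r_j,\tau_j)\ge j\varepsilon_j .\tag{23}$$
Pick $|w_j|\le r_j$ and $|d_j|\le\tau_j$ such that $G_j=g(y_0+w_j+d_j)-g(y_0+w_j)$ satisfies $|G_j|\ge\frac12\omega(r_j,\tau_j)$. Define
$$X_T=y_0+\sum_{j\ge1}\psi_j(\beta_T^0)\big(w_j+d_j\vartheta_j(\beta_T^j)\big),\qquad X_t=\mathbb E\{X_T\mid\mathcal F_t\}=\Psi(t,\beta_t).$$
The function $\Psi$ takes values in a compact subset of $(0,\infty)^n$.

Let $\varepsilon_0=1$, and let $a_j$, $j\ge0$, be orthonormal vectors supported in $(T,S)$. Give $\beta^j$ the loading
$$\varepsilon_ja_j+\sum_{k=1}^ne_k\,\partial_j\log\Psi^k(t,\beta_t),$$
and start from $Z_0=\sum_ke_k\log X_0^k$. Then $\tilde P_t(T)=1$ and $\tilde P_t(T_k)=X_t^k$. Also $(Z_t,a_j)-\varepsilon_j\beta_t^j$ is deterministic, so the loadings are functions of $(t,Z_t)$.

By (23), the $j$th term of $\Psi$ and its first derivatives in $\beta^0$ and $\beta^j$ are bounded by $C2^{-j}$. As functions of $z$ they are Lipschitz with constant $C2^{-j}$. Hence Assumption 3.1(L) holds, and the loading of $\beta^j$ has norm at most $C\varepsilon_j$. Condition (2) holds because the $e_k$ vanish on $[0,S]$.

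Let $D_j$ be the difference between $g(X_T)$ and the same expression with $d_j$ replaced by zero. The latter does not involve $\beta^j$, so $\alpha^j$ is the integrand of $D_j$. We have $|D_j|\le2|G_j|$, and $D_j=G_j\mathbf 1_{E_j}$ outside the exceptional event. Thus
$$\|D_j/G_j-\mathbf 1_{E_j}\|_{L^2}\le3\kappa_j/j.$$
By Itô's isometry and Chebyshev's inequality, $\alpha^j/G_j\ge\kappa_j/2$ outside a set of measure $1/j+36/j^2$. Off that set, $|\alpha^j|/\varepsilon_j\ge j/4$ by (23). This is (18). □

If $g$ is Lipschitz with compact support, then $x\mapsto x(T)g(x(T_1)/x(T),\dots,x(T_n)/x(T))$, extended by zero to $x(T)\le0$, is Lipschitz. Theorems 5.1, 6.1 and 6.2 therefore give the following characterization.

COROLLARY 6.3. *Let $g$ be bounded and Borel, with compact support in $(0,\infty)^n$. Consider the models that satisfy Assumption 3.1 and are local at $T_n$.*

(i) *The claim $g(P_T(T_1),\dots,P_T(T_n))$ can be hedged in all of them if and only if $g$ is Lipschitz.*

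(ii) *It can be hedged in all the nondegenerate ones if and only if $g\in B^0_{1,1}$.*

*In both cases the hedge can be chosen to hold no maturity beyond $T_n$.*
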